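\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\geq{\geqslant}
\def\leq{\leqslant}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}

\title{A short construction of rigidity times for a weakly mixing system which are not rigidity times for any rotation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fayad and Kanigowski found an increasing sequence of integers $(m_n)$ and a continuous probability measure $\mu$ on the circle such that $\int\|m_n\theta\|\,d\mu(\theta)\to0$, although $(m_n\theta)$ is dense modulo $1$ for every irrational $\theta$ and no integer $q\geq2$ divides all but finitely many $m_n$. We give a short proof of their two theorems in full, using only Kronecker's theorem and compactness. The sequence comes from finite subcovers of the circle, the measure is a limit of Ces\`aro averages, and its continuity is automatic.
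\end{abstract}

\section{Introduction}

We write $\T=\R/\Z$, $\N=\{1,2,\dots\}$, and $\|x\|\in[0,\frac12]$ for the distance from $x\in\T$ to $0$. Points of $\T$ are \emph{rationally independent} if their classes in the $\Q$-vector space $\R/\Q$ are linearly independent. A measure is \emph{continuous} if it has no atoms.

The purpose of this note is to give a simpler proof of the two theorems of Fayad and Kanigowski \cite{FK}.

\begin{theorem}\label{seq}
Let $\alpha_1,\alpha_2,\ldots\in\T$ be rationally independent. There is an increasing sequence $(m_n)_{n\geq1}$ in $\N$ with the following properties.
\begin{enumerate}
\item[\rm(a)] For every irrational $\theta$, the sequence $(m_n\theta)_{n\geq1}$ is dense in $\T$.
\item[\rm(b)] For every integer $q\geq2$, infinitely many $m_n$ are not divisible by $q$.
\item[\rm(c)] Given $\epsilon>0$ and $k\in\N$, for each sufficiently large $n$ the inequality $\|m_n\alpha_i\|<\epsilon$ fails for at most one $i\in\{1,\dots,k\}$.
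\end{enumerate}
\end{theorem}

\begin{theorem}\label{meas}
Let $\alpha_1,\alpha_2,\ldots\in\T$ be rationally independent and let $(m_n)$ be any sequence satisfying {\rm(a)}, {\rm(b)} and {\rm(c)}. Then some continuous probability measure $\mu$ on $\T$ satisfies
$$\lim_{n\to\infty}\int_\T\|m_n\theta\|\,d\mu(\theta)=0.$$
\end{theorem}

Property (a) for irrational $\theta$ and property (b) for rational $\theta$ show that
\begin{equation}\label{zero}
\|m_n\theta\|\to0\quad\text{only if}\quad\theta=0.
\end{equation}
So a system which is rigid along $(m_n)$ has no eigenvalue other than $1$. On the other hand, the Gaussian construction \cite{CFS} turns the measure of Theorem~\ref{meas} into a weakly mixing system which is rigid along $(m_n)$. This is how \cite{FK} answered a question of Bergelson, del Junco, Lema\'nczyk and Rosenblatt \cite{BJLR}. In the opposite direction, rigidity times of an irrational rotation are always rigidity times of some weakly mixing system, as shown by Adams \cite{Ad} and by Fayad and Thouvenot \cite{FT}.

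In \cite{FK}, Theorem~\ref{seq} rests on an extension of a Fourier-analytic lemma of \cite{FT}, followed by the construction and interleaving of infinitely many sequences. Theorem~\ref{meas} is proved there by a double induction, with a separation condition to exclude atoms. Two later proofs of the dynamical consequence produce rigidity sequences which are even dense in the Bohr topology. That of Griesmer \cite{Gr1}, which strengthens results of Katznelson \cite{Ka} and Saeki \cite{Sa}, uses perfect Kronecker sets and concentration of measure. That of Badea, Grivaux and Matheron \cite{BGM} uses IP-rigidity of the Erd\H{o}s--Taylor sequence and a criterion for Bohr density. Neither contains Theorem~\ref{seq}, since a Bohr dense sequence cannot satisfy (c).

Our proof makes three simplifications. First, we approximate the point $j\theta$ instead of aiming at an arbitrary arc. This is possible for \emph{every} $\theta$, rational or not, so compactness of $\T$ replaces all the estimates and gives (a) and (b) together. Second, we take $\mu$ to be a limit of averages $\frac1p(\nu_1+\dots+\nu_p)$, where $\nu_p$ lives on $\Z\alpha_p$ and is a small perturbation of the preceding average. A single induction then suffices. Third, by \eqref{zero} the only possible atom of $\mu$ is $0$, so no separation condition is needed.

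Several ingredients come from earlier work. Leaving out one of the $\alpha_i$ is the idea of \cite{FK}, and changing a discrete measure by a small mass at a time is that of \cite{FT}. The sets $B_k$ below are essentially Bohr--Hamming balls, and Lemma~\ref{kron} is a case of their known density properties \cite[\S4]{Gr2}; we include its proof. Forming a sequence from finite pieces of such sets follows \cite{Gr1}. Convex combinations of measures are used in \cite{BGM}, through Mazur's theorem, to obtain estimates which are uniform along a sequence. That paper also gives Baire category criteria for rigidity and relates them to \cite{FK}. Our averaging is an elementary argument in the same spirit.

\section{Proof of Theorem \ref{seq}}

We use Kronecker's theorem in its basic form \cite[Theorem 442]{HW}: \emph{if $\beta_1,\dots,\beta_d\in\T$ are rationally independent, then for every $N$ the set $\{(m\beta_1,\dots,m\beta_d):m>N\}$ is dense in $\T^d$.}

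\begin{definition}
For $k\in\N$, let $B_k$ be the set of integers $m>k$ such that $\|m\alpha_i\|<1/k$ fails for at most one $i\in\{1,\dots,k\}$.
\end{definition}

\begin{lemma}\label{kron}
For all $\theta\in\T$ and $j,k\in\N$ there is $m\in B_k$ with $\|m\theta-j\theta\|<1/k$.
\end{lemma}

\begin{proof}
If $\theta$ is irrational, then $\theta$ and some $k-1$ of the points $\alpha_1,\dots,\alpha_k$ are rationally independent. Indeed, if $\theta$ lies in the span of $\alpha_1,\dots,\alpha_k$ in $\R/\Q$, omit an $\alpha_i$ whose coefficient is nonzero, and otherwise omit any one. Kronecker's theorem gives $m>k$ such that $m\theta$ is within $1/k$ of $j\theta$ and each remaining $m\alpha_i$ is within $1/k$ of $0$.

If $q\theta=0$ with $q\in\N$, Kronecker's theorem for $q\alpha_1,\dots,q\alpha_k$ gives $t>k$ with $\|tq\alpha_i+j\alpha_i\|<1/k$ for all $i\leq k$. Then $m=tq+j$ lies in $B_k$ and $m\theta=j\theta$.
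\end{proof}

\begin{proof}[Proof of Theorem \ref{seq}]
By Lemma~\ref{kron}, for fixed $j$ and $k$ the open sets $\{\theta:\|m\theta-j\theta\|<1/k\}$, $m\in B_k$, cover $\T$. Taking a finite subcover for each $j\leq k$, we get a finite set $F_k\subset B_k$ such that
\begin{equation}\label{cover}
\min_{m\in F_k}\|m\theta-j\theta\|<\frac1k\qquad\text{for all }\theta\in\T\text{ and }1\leq j\leq k.
\end{equation}
Since $\min F_k>k$, the set $\bigcup_kF_k$ is infinite. Let $(m_n)$ be its increasing enumeration.

Letting $k\to\infty$ in \eqref{cover}, we see that for all $\theta\in\T$ and $j\in\N$ some subsequence of $(m_n\theta)$ converges to $j\theta$. For irrational $\theta$ the points $j\theta$ are dense, which gives (a). For $\theta=1/q$ and $j=1$ we find that $m_n\equiv1\pmod q$ infinitely often, which gives (b). Finally, the sets $F_l$ are finite, so each $m_n$ with $n$ large lies in some $B_l$ with $l\geq\max(k,1/\epsilon)$. This gives (c).
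\end{proof}

\section{Proof of Theorem \ref{meas}}

Put $f_n(\theta)=\|m_n\theta\|$ and $\nu(f_n)=\int f_n\,d\nu$, and let $J$ be the open arc $(\frac13,\frac23)$. We construct integers $N_1<N_2<\cdots$ and, for each $p\geq 1$, a finitely supported probability measure $\nu_p$ on $J\cap\Z\alpha_p$, so that the averages $\mu_p=\frac1p(\nu_1+\dots+\nu_p)$ satisfy
\begin{enumerate}
\item[(i)] $\mu_p(f_n)\leq 1/p$ for $n\geq N_p$;
\item[(ii)] $\mu_p(f_n)<2/k$ for $1\leq k<p$ and $N_k\leq n<N_{k+1}$.
\end{enumerate}

However $\nu_1,\dots,\nu_p$ are chosen, (i) holds once $N_p$ is large enough. Indeed, since $\|m_nt\alpha_i\|\leq|t|\,\|m_n\alpha_i\|$ for $t\in\Z$ and the supports are finite, there is a constant $C$ with $\nu_i(f_n)\leq C\|m_n\alpha_i\|$ for all $n$ and all $i\leq p$. By (c), for large $n$ all but one of $\nu_1(f_n),\dots,\nu_p(f_n)$ are less than $\frac1{2p}$. The remaining one is at most $\frac12$, so their sum is at most $1$.

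Start with a Dirac mass $\nu_1$ at a point of $J\cap\Z\alpha_1$ and with $N_1=1$. Suppose that stage $p$ is complete. Condition (ii) is a finite list of strict inequalities, the $f_n$ are continuous, and $\Z\alpha_{p+1}$ is dense. So by moving each atom of $\mu_p$ to a close enough point of $J\cap\Z\alpha_{p+1}$, we obtain a measure $\nu_{p+1}$ which satisfies the same inequalities. The convex combination
$$\mu_{p+1}=\frac{p\,\mu_p+\nu_{p+1}}{p+1}$$
then satisfies them too. Moreover, (i) gives
$$\mu_{p+1}(f_n)\leq\frac{1+\frac12}{p+1}<\frac2p\qquad\text{for all }n\geq N_p.$$
Hence (ii) holds at stage $p+1$ for any choice of $N_{p+1}>N_p$, and we take $N_{p+1}$ large enough for (i). This completes the induction.

Let $\mu$ be a weak limit of a subsequence of $(\mu_p)$. It is a probability measure supported in $[\frac13,\frac23]$. By (ii), $\mu(f_n)\leq2/k$ for $N_k\leq n<N_{k+1}$, so $\mu(f_n)\to0$. If $\theta$ were an atom of $\mu$, then $\|m_n\theta\|\leq\mu(f_n)/\mu(\{\theta\})\to0$, and \eqref{zero} would give $\theta=0$, which is outside the support. Thus $\mu$ is continuous. \hfill$\square$

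\end{document}
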